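\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\ori}{\mathfrak o}
\newcommand{\crH}{\mathscr H}
\newcommand{\tN}{\widetilde N}
\newcommand{\one}{\mathbf 1}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hone}{\widehat{\mathbf 1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
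\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\holim}{holim}

\title{Poincar\'e duality, cap product and constructible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 57P10, 57N80, 55U30}
\keywords{Intersection homology; Borel-Moore chains; cap product; constructible complexes}

\begin{document}

\begin{abstract}
The cap product with a single singular fundamental cycle realizes Poincar\'e duality for every bounded constructible complex of sheaves on a paracompact CS set, over any ring and without orientability. It maps blown-up cochains to Borel-Moore chains, both subject to boundary conditions along the strata. Deligne's sheaves give back the theorem of Saralegi-Aranguren and Tanr\'e. Torsion-sensitive perversities and mezzoperversities give explicit subcomplexes of their complexes.
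\end{abstract}

\maketitle

\section*{Introduction}

Goresky and MacPherson introduced intersection homology to restore rational Poincar\'e duality on singular spaces \cite{GM1}. Over the integers, their duality holds under a hypothesis on the torsion of the links \cite{GS}. The same hypothesis appears when the duality is a cap product on the linear dual of the intersection chains; see \cite{FM} for fields and \cite{Fri20} in general. It disappears with the blown-up cochains of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST2,CST5}. The closest result to ours is the main theorem of \cite{ST}. For a second-countable oriented pseudomanifold $X$ of dimension $n$, a perversity $\ov p$ and a commutative ring $R$, it states that the cap product with the fundamental class is an isomorphism
\begin{equation}\label{eq:ST}
\crH^k_{\ov p}(X;R)\xrightarrow{\ \cong\ }\gH^{\infty,\ov p}_{n-k}(X;R).
\end{equation}

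These groups are the hypercohomology of Deligne's sheaf \cite{GM2,CST5}, which is only one way of extending the constant sheaf across the singular strata. The ideal boundary conditions of Cheeger \cite{Che}, the self-dual sheaves of Banagl \cite{Ban} and the mezzoperversities of \cite{ABLMP} retain a chosen part of one cohomology group of the link. Friedman's torsion-sensitive sheaves \cite{Fri19} retain a part of its torsion. For these theories duality has been obtained by analysis or by sheaf theory, and we know of no version with singular chains and a cap product.

We extend \eqref{eq:ST} from Deligne's sheaves to \emph{all} bounded complexes $\cF$ whose cohomology is locally constant on the strata. The space is any paracompact CS set, orientable or not, and paracompactness is necessary. That $\mathbb H^*(X;\cF)$ is the Borel-Moore homology of some cosheaf is a form of Verdier duality \cite[\S5.5.5]{HA}. What we prove is that this duality is given on chains by the cap product with one cycle, independent of $\cF$. In the theories listed above the chains are ordinary singular chains, with one additional requirement: a slice transverse to a stratum, if it has the lowest allowed degree, must have its homology class in a prescribed submodule.

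Section~\ref{sec:back} recalls the complexes of \cite{ST} and studies links of simplices. Section~\ref{sec:BM} defines cochain conditions $A$ and chain conditions $B$, and establishes their Mayer-Vietoris sequences and local computations. Section~\ref{sec:PD} constructs the fundamental cycle $\gamma$ and proves the main result, Theorem~\ref{thm:main}:
\[
\mathbb H^k(X;\cF)\cong\crH^k_A(X)\xrightarrow[\cong]{\ -\frown\gamma\ }\gH^{\infty,B}_{n-k}(X).
\]
An example in \cite{ST} shows that \eqref{eq:ST} has no direct analogue for the linear dual of the intersection chains. Corollary~\ref{cor:dual} supplies the missing partner: over a Dedekind domain, it is the complex of chains whose lowest slices are torsion cycles.

Induction on the links of simplices is used in \cite{CST1}, and the induction on compact subsets is the classical one \cite[VIII.7]{Dold}. Our proof does not use \eqref{eq:ST}. We do not consider spaces without conical charts, for which see \cite{Fri09}.

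Throughout, $R$ is a ring with unit, not necessarily commutative, and tensor products are over $\Z$. For a compact space $L$, we set $\rc L=L\times[0,\infty[\,/L\times\{0\}$, with apex $\tv$. The closed and open subcones of radius $r$ are $\tc_rL$ and $\rc_rL$.

\section{Background}\label{sec:back}

\subsection{CS sets}
A \emph{filtered space} of dimension $n$ is a Hausdorff space with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. We call $X^d=X_d\setminus X_{d-1}$ the \emph{level} $d$. Its components are the \emph{strata}, regular if $d=n$ and singular otherwise. We write $X^{>d}$ and $X^{\ge d}$ for the corresponding unions of levels, and use the same notation for subsets.

The space $X$ is a \emph{CS set} if each point of $X^d$ has an open neighborhood $\R^d\times\rc L$, where $L$ is a compact filtered space of dimension $n-d-1$, empty if $d=n$. Here $\R^d\times\{\tv\}$ has level $d$ and $\R^d\times L^i\times\,]0,\infty[$ has level $d+i+1$. Such a neighborhood is a \emph{chart of level $d$}. Pseudomanifolds are CS sets.

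From now on $X$ is a CS set of dimension $n$. The manifold $X^n$ is dense, and $\ori$ denotes its integral orientation system. At level $d<n$ we put $\ell=n-d-1$, and at level $n$ we put $\ell=0$. A \emph{block} is a subset $C\times\tc_rL$ of a chart, with $r>0$ and $C$ compact, convex and non-empty.

\begin{lemma}\label{lem:boot}
A family of compact subsets of $X$ contains all of them if
\begin{enumerate}
\item[(i)] it contains the empty set and the blocks;
\item[(ii)] it contains $K_1\cup K_2$ whenever it contains $K_1$, $K_2$ and $K_1\cap K_2$;
\item[(iii)] it is stable under downward directed intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), the family contains the finite unions of members of any subfamily stable under intersection. Suppose, by descending induction, that it contains the compact subsets of $X^{>d}$. In a chart $U$ of level $d$, the blocks and the compact subsets of $U^{>d}$ form such a subfamily. Their finite unions give a basis of neighborhoods of any compact $K\subset U$, so $K$ is in the family by (iii). Finally, the compact sets contained in a chart of level $d$ or in $X^{>d}$ are stable under intersection, and each compact subset of $X^{\ge d}$ is a finite union of them.
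\end{proof}

\subsection{Intersection chains and blown-up cochains}\label{sub:classical}
Let $E(X)$ be the simplicial set of singular simplices $\sigma\colon\Delta\to X$ such that each $\sigma^{-1}X_i$ is an initial face or is empty. Then $\Delta=\Delta_0*\dots*\Delta_n$, where $\Delta_d$ is spanned by the vertices of level $d$. The simplex is \emph{regular} if $\Delta_n\ne\emptyset$. Given a local system $\cE$ on $X^n$, the coefficients on a regular simplex are the flat sections of $\sigma^*\cE$ over $\Delta_n$. A \emph{perversity} is a function $\ov p$ from the singular strata to $\Z$.

Regular simplices span a complex whose boundary discards the non-regular faces. A chain is \emph{allowable} if each of its simplices satisfies
\[
\dim(\Delta_{d+1}*\dots*\Delta_n)\ge\ell-\ov p(S)
\]
whenever $d<n$ and $\Delta_d\ne\emptyset$ is mapped to the stratum $S$.

A \emph{blown-up cochain} assigns to each regular simplex a cellular cochain on the prism $\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n$, compatibly with regular faces. The apex of each cone is its last vertex. The cochain is \emph{allowable} if it vanishes on each cell $F_0\times\dots\times F_n$ for which there is $d<n$ with $F_d\subset\Delta_d$, $\sigma(\Delta_d)\subset S$ and $\sum_{i>d}\dim F_i>\ov p(S)$.

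The elements that are allowable together with their differential form the complexes $\gC^{\ov p}_*(X;\cE)$ and $\tN^*_{\ov p}(X;\cE)$. Locally finite chains give $\gC^{\infty,\ov p}_*(X;\cE)$. For constant coefficients, these are the complexes of \cite{ST}.

\subsection{Links of simplices}
A \emph{layered set} is a quasi-category $Y$ with a map, the level, to the nerve of $\{0<\dots<n\}$, such that an edge is invertible exactly when its ends have the same level. The simplicial subsets $Y^d$, $Y^{>d}$ and $Y^{\ge d}$ are spanned by the vertices of the indicated levels. A simplex is \emph{pure} if it lies in some $Y^d$.

If $\sigma$ lies in $Y^d$ and $d<n$, its \emph{link} is $\Lk(Y,\sigma)=(Y_{\sigma/})^{>d}$. Thus a simplex $\tau$ of the link is a simplex of $Y$, written $\sigma*\tau$, with initial face $\sigma$ and further vertices of level $>d$. Deleting vertices of $\sigma$ gives maps $\Lk(Y,\sigma)\to\Lk(Y,\sigma')\to Y^{>d}$, for each face $\sigma'$ of $\sigma$.

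A level-preserving map is an \emph{equivalence} if it is a weak homotopy equivalence on each level. It is \emph{\'etale} if it induces equivalences on the links of vertices. For an open subset $U$, we also write $U$ for $E(U)$.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item[(a)] $E(X)$ is layered, and so is each link in a layered set $Y$. The map $\Lk(Y,\sigma)\to\Lk(Y,\sigma')$ is an equivalence, and $\Lk(Y,\sigma)\to Y$ is \'etale.
\item[(b)] The inclusion of an open subset of $X$ is \'etale.
\item[(c)] If $U$ is a chart of level $d<n$ and $x\in U^d$, then $\Lk(U,x)\to U^{>d}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) CS sets are conically stratified, so $E(X)$ is layered by \cite[Theorem A.6.4]{HA}. We use three facts from \cite[\S\S1.2.4, 2.1.1, 2.1.2]{HTT}.
\begin{itemize}
\item The map $Y_{\sigma/}\to Y$ is a left fibration, hence detects invertible edges.
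\item If $z$ is the last vertex of any simplex $\pi$, then $Y_{\pi/}\to Y_{z/}$ is a trivial fibration.
\item If $e$ is an invertible edge with source $y$, then $Y_{e/}\to Y_{y/}$ is a trivial fibration.
\end{itemize}
The first shows that links are layered. The last two show that $\Lk(Y,\sigma)\to\Lk(Y,y)$ is an equivalence for every vertex $y$ of $\sigma$, and the case of a face follows by two-out-of-three. The second, applied to $\pi=\sigma*z$, gives the \'etale property.

(b) The level $e$ of $\Lk(U,x)$ is the singular set of the space of paths $\alpha\colon[0,1]\to U$ with $\alpha(0)=x$ and $\alpha(]0,1])\subset U^e$. Replacing $\alpha(t)$ by $\alpha(st)$, with $s$ decreasing from $1$ to a small positive value, deforms any compact family of such paths in $X$ into $U$. Paths in $U$ stay in $U$. So the inclusion of path spaces is a weak equivalence.

(c) Let $s\cdot z$ denote the dilation of $U$ with center $x$ and ratio $s$. Evaluation at $1$, from the path space to $U^e$, has the section $z\mapsto(t\mapsto t\cdot z)$. Define $\alpha_s(t)=(t/s)\cdot\alpha(s)$ for $t<s$, and $\alpha_s(t)=\alpha(t)$ for $t\ge s$. This deforms the path space onto the section. It is continuous at $s=0$ because $x$ has a basis of neighborhoods stable under the dilations of ratio at most $1$.
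\end{proof}

Let $\cY$ be the category of layered sets with an \'etale map to $E(X)$, and of maps over $E(X)$. It contains the open subsets of $X$, and is stable under links and under $Y\mapsto Y^{\ge d}$. All its morphisms are \'etale, by two-out-of-three.

Let $\cP_d$ be the category of pairs $(Y,\sigma)$, where $Y=Y^{\ge d}$ is in $\cY$ and $\sigma$ is a simplex of $Y^d$. A morphism $(Y,\sigma)\to(Y',\sigma')$ is a morphism $f\colon Y\to Y'$ with a face operator taking $f\sigma$ to $\sigma'$. For $d<n$, the functor $\Lk\colon\cP_d\to\cY$ sends every morphism to an equivalence.

\subsection{Coefficient systems}\label{sub:systems}
Let $Z$ be a simplicial set, of which only the face operators are used. A \emph{chain system} $B$ assigns a chain complex $B_\sigma$ to each simplex and, functorially, a map $B_\sigma\to B_{\sigma'}$ to each face $\sigma'$ of $\sigma$. A \emph{cochain system} $A$ has cochain complexes and maps $A_{\sigma'}\to A_\sigma$. The complexes may be unbounded. We set
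\[
C_*(Z;B)=\bigoplus_\sigma[\sigma]\otimes B_\sigma,\qquad
C^k(Z;A)=\prod_\sigma A_\sigma^{k-\dim\sigma}.
\]
With the face maps omitted from the notation, the differentials are
\begin{align*}
\partial([\sigma]\otimes b)&=\textstyle\sum_i(-1)^i[\partial_i\sigma]\otimes b+(-1)^{\dim\sigma}[\sigma]\otimes\partial b,\\
(d\omega)(\sigma)&=\textstyle d(\omega(\sigma))-(-1)^{k}\sum_i(-1)^i\omega(\partial_i\sigma).
\end{align*}

A system is \emph{locally constant} if its face maps are quasi-isomorphisms. Its homology modules then form local systems, and the filtration by $\dim\sigma$ gives a spectral sequence with second page $H_*(Z;H_*(B))$, respectively $H^*(Z;H^*(A))$. These filtrations are exhaustive and complete. By the comparison theorem \cite[5.5.11]{Wei}, for locally constant systems, both complexes are invariant under quasi-isomorphisms of systems and under weak equivalences of $Z$.

\section{Borel-Moore homology with boundary conditions}\label{sec:BM}

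\begin{definition}\label{def:cond}
A \emph{cochain condition} $A$, a \emph{chain condition} $B$ and the functors $\tN^*_A$ and $\gC^B_*$ on $\cY$ are defined by descending induction on the level $d$. For $(Y,\sigma)\in\cP_d$, the \emph{link complexes} are zero if $d=n$, and otherwise
\[
\hA(Y,\sigma)=\tN^*_A(\Lk(Y,\sigma)),\qquad \hB(Y,\sigma)=\gC^B_*(\Lk(Y,\sigma)).
\]
At level $d$, the conditions are a contravariant functor $A$ and a covariant functor $B$ from $\cP_d$ to complexes of $R$-modules, with natural maps $A\to\hA$ and $B\to\hB$. Both functors must send every morphism to a quasi-isomorphism. We also require
\begin{equation}\label{eq:supp}
B(Y',\sigma)=B(Y,\sigma)\times_{\hB(Y,\sigma)}\hB(Y',\sigma)\quad\text{whenever }Y'\subset Y.
\end{equation}

If $Y=Y^n$, set $\tN^*_A(Y)=C^*(Y;A)$ and $\gC^B_*(Y)=C_*(Y;B)$. If $Y=Y^{\ge d}$ with $d<n$, let $\tc Y^d$ be the cone on $Y^d$. Its simplices are the $\sigma$ in $Y^d$, their cones $\tc\sigma$, and the apex $\tv$, placed last. It carries two systems, with the evident face maps:
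\[
\begin{array}{c|ccc}
&\sigma&\tc\sigma&\tv\\ \hline
A'&A(Y,\sigma)&\hA(Y,\sigma)&\tN^*_A(Y^{>d})\\
B'&0&B(Y,\sigma)&\gC^B_*(Y^{>d})
\end{array}
\]
We set $\tN^*_A(Y)=C^*(\tc Y^d;A')$ and $\gC^B_*(Y)=C_*(\tc Y^d;B')$. Their homologies are $\crH^*_A(Y)$ and $\gH^B_*(Y)$.
\end{definition}

We write $A_\sigma$, $\hA_\sigma$, $B_\sigma$, $\hB_\sigma$ for the values on $(X^{\ge d},\sigma)$. A chain is a finite sum $\sum\sigma*b_\sigma$ over the pure simplices, where $\sigma*b$ means $[\tc\sigma]\otimes b$, or $[\sigma]\otimes b$ at level $n$. We call $b_\sigma$ the \emph{slice} along $\sigma$. Up to the usual signs, the definition says that
\begin{equation}\label{eq:cone}
\begin{aligned}
\gC^B_*(Y)&=\operatorname{cone}\bigl(C_*(Y^d;B)\to\gC^B_*(Y^{>d})\bigr),\\
\tN^*_A(Y)&=\holim\bigl(C^*(Y^d;A)\to C^*(Y^d;\hA)\leftarrow\tN^*_A(Y^{>d})\bigr).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:MV}
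\begin{enumerate}
\item[(a)] Equivalences in $\cY$ induce quasi-isomorphisms on $\tN^*_A$ and $\gC^B_*$. Hence $\hA$ and $\hB$ send every morphism to a quasi-isomorphism.
\item[(b)] For a finite open cover of an open set $U\subset X$, the total \v Cech complexes of $\tN^*_A$ and $\gC^B_*$ compute $\crH^*_A(U)$ and $\gH^B_*(U)$. In particular, there are Mayer-Vietoris sequences.
\item[(c)] Up to quasi-isomorphism, $\tN^*_A$ turns disjoint unions of open sets into products, and unions of increasing sequences of open sets into homotopy limits.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eq:cone} and \S\ref{sub:systems}, by descending induction. Properties (b) and (c) pass to cones and to homotopy fiber products. By \eqref{eq:cone}, it is enough to prove them for $U\mapsto C_*(U^d;T)$ and $U\mapsto C^*(U^d;T)$, where $T$ is $B$, $A$ or $\hA$. Up to natural quasi-isomorphism, we may replace $T(U^{\ge d},\sigma)$ by the fixed system $T_\sigma$. The \v Cech complex then resolves the complex of the simplicial set of small simplices, which is weakly equivalent to $\Sing U^d$. This gives (b). In (c) we get an actual product, or the limit of a tower of surjections.
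\end{proof}

\begin{example}\label{ex:trunc}
A local system $\cE$ defines both kinds of conditions at level $n$. At a level $d<n$, the \emph{free} conditions are $A=\hA$ and $B=\hB$.

On a stratum $S$ of level $d<n$, choose an integer $p$ and a local subsystem $W$ of $\sigma\mapsto H^p(\hA_\sigma)$. Transport $W$ to each $(Y,\sigma)$ over $S$ by the isomorphism of Proposition~\ref{prop:MV}(a). Let $\tau^W_{\le p}\hA$ consist of the elements of degree $<p$ and the cocycles of degree $p$ with class in $W$. Similarly, for $V\subset H_m(\hB)$, let $\tau^V_{\ge m}\hB$ consist of the elements of degree $>m$ and the cycles of degree $m$ with class in $V$. These \emph{truncations} are conditions. Equation \eqref{eq:supp} holds because the class of a cycle of $\hB(Y',\sigma)$ can be tested in $\hB(Y,\sigma)$. We omit $W$ or $V$ when it is the whole local system.
\end{example}

\begin{proposition}\label{prop:classical}
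Take $\cE$ at level $n$, and $A=\tau_{\le\ov p(S)}\hA$, $B=\tau_{\ge\ell-\ov p(S)}\hB$ on each singular stratum $S$. Then $\tN^*_A(X)=\tN^*_{\ov p}(X;\cE)$ and $\gC^B_*(X)=\gC^{\ov p}_*(X;\cE)$. Other choices of $W$ and $V$ give subcomplexes of these.
\end{proposition}

\begin{proof}
With free conditions, unwinding the induction gives all cochains on the prisms, with Koszul signs, and all regular chains. The definitions of \S\ref{sub:classical} make sense for every $Y=Y^{\ge d}$ in $\cY$, and we argue by descending induction on $d$.

Write a regular chain as $\xi=\xi'+\sum\sigma*\xi_\sigma$, with $\xi'$ in $Y^{>d}$ and $\sigma$ in $Y^d$. It is allowable if and only if $\xi'$ and the $\xi_\sigma$ are allowable and the non-zero $\xi_\sigma$ have degree at least $\ell-\ov p(S)$. Deleting a vertex of $\sigma$ preserves allowability. So $\partial\xi$ is then allowable if and only if $\partial\xi'$ and the $\partial\xi_\sigma$ satisfy the same requirements. This means that $\xi'\in\gC^{\ov p}_*(Y^{>d})$ and $\xi_\sigma\in\tau_{\ge\ell-\ov p(S)}\gC^{\ov p}_*(\Lk(Y,\sigma))$.

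Likewise, a cochain $\omega$ is allowable if and only if $\omega(\tv)$, the $\omega(\tc\sigma)$ and the $\omega(\sigma)$ are allowable and the non-zero $\omega(\sigma)$ have degree at most $\ov p(S)$. Face maps preserve these requirements. So the allowability of $d\omega$ bears only on the differentials of these components, which gives the description of $\tN^*_{\ov p}$. The last assertion follows by the same induction.
\end{proof}

Define inductively the \emph{carrier} of a chain $\sum\sigma*b_\sigma$. It consists of the $\sigma$ with $b_\sigma\ne0$, and of the simplices $\sigma*\tau$ with $\tau$ in the carrier of the image of $b_\sigma$ in $\hB$. By \eqref{eq:supp} and induction, if $Y'\subset Y$, then $\gC^B_*(Y')$ is the subcomplex of chains whose carrier lies in $Y'$. In particular, a chain of $X$ has a compact \emph{support}, and it belongs to $\gC^B_*(U)$ exactly when its support lies in $U$.

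\begin{definition}
The \emph{Borel-Moore complex} $\gC^{\infty,B}_*(X)$ consists of the possibly infinite sums $\sum\sigma*b_\sigma$ whose terms have a locally finite family of supports. Its homology is $\gH^{\infty,B}_*(X)$.
\end{definition}

Comparing slices, we get
\begin{equation}\label{eq:lim}
\gC^{\infty,B}_*(X)=\varprojlim_{K\text{ compact}}\gC^B_*(X)/\gC^B_*(X\setminus K).
\end{equation}
For truncations, this is the complex of locally finite singular chains whose slices satisfy the conditions. For the conditions of Proposition~\ref{prop:classical}, it is $\gC^{\infty,\ov p}_*(X;\cE)$.

For a compact set $K$, let $\gH^B_*(X|K)$ be the homology of the quotient in \eqref{eq:lim}, and let $\crH^*_A(K)=\varinjlim_{U\supset K}\crH^*_A(U)$. By Proposition~\ref{prop:MV}(b), the former can be computed in any open neighborhood of $K$, and both have Mayer-Vietoris sequences for pairs of compact sets. By compactness, both turn downward directed intersections into direct limits.

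\begin{proposition}\label{prop:local}
Let $K=C\times\tc_rL$ be a block in a chart $U$ of level $d$, and let $x=(c,\tv)\in K$.
\begin{enumerate}
\item[(a)] The restrictions $\crH^*_A(K)\to\crH^*_A(x)$ and $\gH^B_*(X|K)\to\gH^B_*(X|x)$ are isomorphisms.
\item[(b)] There are natural isomorphisms
\[
\crH^k_A(x)\cong H^k(A_x),\qquad
\gH^B_{n-k}(X|x)\cong H_d(X^d,X^d\setminus x;\Z)\otimes H_{\ell-k}(B_x),
\]
the first one given by $\omega\mapsto\omega(x)$.
\item[(c)] Suppose that $d<n$ and that the conditions are free at level $d$. Then the restrictions from $K$ to $K'=\{c\}\times L\times\{r\}$ are isomorphisms, for both theories.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Both $K$ and $x$ have a basis of neighborhoods $C'\times\rc_{r'}L$, with $C'$ open and convex, whose inclusions in $U$ are equivalences. Dilations with center $x$ and ratio at least $1$ preserve the levels and $U\setminus K$. They eventually carry any compact subset of $U\setminus x$ into $U\setminus K$. So $U\setminus K\subset U\setminus x$ is an equivalence too. Apply Proposition~\ref{prop:MV}(a).

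(b) Let $d<n$. Since $U^d$ is contractible, evaluation at $x$ is a quasi-isomorphism on $C^*(U^d;A)$ and on $C^*(U^d;\hA)$. By Lemma~\ref{lem:links}(c), it follows that
\begin{equation}\label{eq:chart}
\tN^*_A(U^{>d})\to C^*(U^d;\hA)\quad\text{is a quasi-isomorphism.}
\end{equation}
With \eqref{eq:cone}, this gives the first formula. Next, by \eqref{eq:supp},
\begin{equation}\label{eq:point}
\gC^B_*(U)/\gC^B_*(U\setminus x)=C_{*-1}(U^d,U^d\setminus x;B).
\end{equation}
The second page of its spectral sequence is concentrated in the column $d$, which gives the second formula. For $d=n$ the argument is the same, without \eqref{eq:chart} and without the shift.

(c) As $A=\hA$, the map $\crH^*_A(U)\to\crH^*_A(U^{>d})$ is bijective by \eqref{eq:cone}. The set $K'$ has a basis of neighborhoods equivalent to $U^{>d}$. This settles the cohomology.

As $B=\hB$, Lemma~\ref{lem:links}(c) and \eqref{eq:cone} show that the charts of level $d$ are acyclic. Hence $U_1=\R^d\times\rc_rL$ is acyclic. So is $(\R^d\setminus c)\times\rc_rL$, by Proposition~\ref{prop:MV}(b) and a finite cover of $\R^d\setminus c$ by open half-spaces. By (a), we may assume $C=\{c\}$. Then
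\[
U\setminus K'=U_1\cup(U\setminus K),\qquad U_1\cap(U\setminus K)=(\R^d\setminus c)\times\rc_rL.
\]
The Mayer-Vietoris sequence shows that $\gH^B_*(U\setminus K)\to\gH^B_*(U\setminus K')$ is bijective.
\end{proof}

\section{Poincar\'e duality}\label{sec:PD}

\subsection{Fundamental class and cap product}
A fundamental cycle that is merely $\ov0$-allowable is not sufficient here. When a link has several regular components, the slices must be multiples of the fundamental class of the whole link.

\begin{proposition}\label{prop:fund}
There is a canonical chain condition $\one$ over $\Z$ with the following properties.
\begin{enumerate}
\item[(a)] It is $\ori$ at level $n$, and $\tau^\Lambda_{\ge\ell}\hone$ at each level $d<n$, where $\Lambda$ is a local system of infinite cyclic groups. The homology of $\one_x$ is $\Z$, in degree $\ell$.
\item[(b)] For each compact $K$, we have $\gH^\one_j(X|K)=0$ for $j>n$.
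\item[(c)] There are classes $\Gamma_K\in\gH^\one_n(X|K)$, compatible with restriction, such that $\Gamma_x$ generates $\gH^\one_n(X|x)$ and is the canonical generator at each regular point.
\end{enumerate}
\end{proposition}

\begin{proof}
First consider any chain condition such that $\gH_j(X|x)=0$ for all $j>n$ and all $x$. By Lemma~\ref{lem:boot} and Proposition~\ref{prop:local}(a), the same holds for all compact sets. Hence
\[
0\to\gH_n(X|K_1\cup K_2)\to\gH_n(X|K_1)\oplus\gH_n(X|K_2)\to\gH_n(X|K_1\cap K_2)
\]
is exact. Since $\gH_n(X|x)$ is the direct limit over the compact neighborhoods of $x$, finite covers give the following principle.

\smallskip
(G) \emph{A class in $\gH_n(X|K)$ is determined by its restrictions to the points of $K$. A family of classes at the points, which comes locally from a class over a compact neighborhood, comes from a class over each compact set.}
\smallskip

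This proves the proposition on the manifold $X^n$. Suppose it proved on $X^{>d}$, and replace $X$ by $X^{\ge d}$. Let $+$ be the condition equal to $\one$ above $d$ and free at level $d$. With the notation of Proposition~\ref{prop:local},
\[
\gH^+_j(X|x)\cong\gH^+_j(X|K)\cong\gH^\one_j(X|K').
\]
These groups vanish for $j>n$. Therefore $H_j(\hone_x)=0$ for $j>\ell$, and (G) applies to $+$.

Let $\Gamma^+_K$ be the class that restricts to $\Gamma_{K'}$. It restricts to $\Gamma_y$ at every $y\in K^{>d}$. Indeed, $y$ lies in some $K''=C\times L\times[\varepsilon,r]$, and restriction from $K''$ to $K'$ is bijective, because $U^{>d}\setminus K''\subset U^{>d}\setminus K'$ is an equivalence. Conversely, this property characterizes $\Gamma^+_K$, by (G) applied to $K'$. So these classes are compatible with inclusions of blocks of level $d$, even from different charts. The block neighborhoods of a point $x\in X^d$ thus define a single class $\Gamma^+_x$.

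By Proposition~\ref{prop:local}(b), write $\Gamma^+_x=o_x\otimes\lambda_x$, where $o_x$ generates $H_d(X^d,X^d\setminus x;\Z)$ and $\lambda_x\in H_\ell(\hone_x)$. The class $\lambda_x$ has infinite order, since $K'$ contains a regular point. For $x$ in the interior of $C$, the $\Gamma^+_x$ all come from one class in $H_d(X^d,X^d\setminus C;H_\ell(\hone))$. Hence the groups $\Lambda_x=\Z\lambda_x$ form a local system. This defines $\one$ at level $d$, and (a) holds.

The map $\gH^\one_*(X|x)\to\gH^+_*(X|x)$ is injective with image $\Z\Gamma^+_x$ for $x\in X^d$, and is bijective at the other points. This gives (b). Let $\Gamma_x$ be the lift of $\Gamma^+_x$. By Proposition~\ref{prop:local}(a), it extends to a class over a block neighborhood $K$, with image $\Gamma^+_K$. By injectivity, this class restricts to $\Gamma_y$ at each interior point $y$ of $K$. Now (G) gives (c).
\end{proof}

We keep the notation $\Gamma_x=o_x\otimes\lambda_x$ at all levels, so that $\lambda_x$ generates $H_\ell(\one_x)$.

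Suppose that $X$ is paracompact. It is then a disjoint union of $\sigma$-compact open subsets. On each of them, \eqref{eq:lim} is the limit of a tower of surjections. Milnor's exact sequence and Proposition~\ref{prop:fund} give a cycle $\gamma\in\gC^{\infty,\one}_n(X)$ inducing all the $\Gamma_K$, unique up to boundaries. We call it a \emph{fundamental cycle}. By Proposition~\ref{prop:classical}, it is a locally finite singular chain in $\gC^{\infty,\ov0}_n(X;\ori)$.

\begin{definition}\label{def:pair}
A \emph{pairing} of $A$ with $B$ and its \emph{cap product}
\[
\frown\ \colon\tN^k_A(Y)\otimes\gC^\one_j(Y)\to\gC^B_{j-k}(Y)
\]
are defined by descending induction. At level $d$, the pairing is a family of $R$-linear chain maps $\mu\colon A(Y,\sigma)\otimes\one(Y,\sigma)\to B(Y,\sigma)$. It must satisfy the projection formula $f_*\mu(f^*a\otimes t)=\mu(a\otimes f_*t)$ for the morphisms $f$ of $\cP_d$. If $d<n$, it must also lift the cap product $\hA\otimes\hone\to\hB$ of the link.

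Let $\pi$ be an $m$-simplex of $Y^n$ if $d=n$, or an $m$-simplex of $\tc Y^d$ containing $\tv$ if $d<n$. We set
\begin{equation}\label{eq:cap}
\omega\frown([\pi]\otimes t)=\sum_{r=0}^m(-1)^{(k-r)(m-r)}\,[\pi_{[r,m]}]\otimes\bigl(\omega(\pi_{[0,r]})\cdot t\bigr).
\end{equation}
Each product $\omega(\pi_{[0,r]})\cdot t$ is formed over $\pi$ and then sent to the back face $\pi_{[r,m]}$. It is given by $\mu$, except when $d<n$ and $r=m$. In that case we use the cap product of the link, or that of $Y^{>d}$ if $\pi=\tv$.

The pairing is \emph{perfect} if, at each point $x$ and for each $k$, the map $a\mapsto\mu(a\otimes\lambda_x)$ is an isomorphism $H^k(A_x)\to H_{\ell-k}(B_x)$.
\end{definition}

The products in \eqref{eq:cap} are chain maps, and the two requirements on $\mu$ say that they commute with all face maps. The usual computation for the Alexander-Whitney formula therefore gives
\[
\partial(\omega\frown\xi)=d\omega\frown\xi+(-1)^k\omega\frown\partial\xi.
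\]
The projection formula for morphisms of $\cY$ follows by induction. In particular, the cap product does not enlarge supports, and extends to Borel-Moore chains. For truncations, iterating \eqref{eq:cap} gives the tensor product of the cap products of $\tc\Delta_0,\dots,\tc\Delta_{n-1},\Delta_n$, with Koszul signs. This is the cap product of \cite{CST4,CST2} used in \cite{ST}.

\subsection{Main theorem}
A complex of sheaves is \emph{constructible} if its cohomology sheaves are locally constant on each stratum. No finiteness is required of the stalks. Let $i_S$ be the inclusion of a stratum $S$.

\begin{theorem}\label{thm:main}
Let $X$ be a paracompact CS set of dimension $n$, with fundamental cycle $\gamma$. Let $\cF$ be a bounded constructible complex of sheaves of modules over a ring $R$.
\begin{enumerate}
\item[(1)] There are conditions $A$ and $B$, with a perfect pairing, such that $\crH^*_A(U)\cong\mathbb H^*(U;\cF)$ naturally in the open set $U$. The cap product with $\gamma$ induces isomorphisms
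\[
\cD_X\colon\crH^k_A(X)\xrightarrow{\ \cong\ }\gH^{\infty,B}_{n-k}(X).
\]
\item[(2)] Suppose that $\cF$ restricts to a local system $\cE$ on $X^n$ and that, for some perversity $\ov p$ and each singular stratum $S$,
\begin{equation}\label{eq:gap}
\mathcal H^k(i_S^*\cF)=0\ \text{ for }k>\ov p(S),\qquad
\mathcal H^k(i_S^!\cF)=0\ \text{ for }k\le\ov p(S).
\end{equation}
Then $W=\mathcal H^{\ov p(S)}(i_S^*\cF)$ embeds in $H^{\ov p(S)}(\hA)$. One can take $\cE$ and $\cE\otimes\ori$ at level $n$ and, on each singular stratum,
\begin{equation}\label{eq:refined}
A=\tau^W_{\le\ov p(S)}\hA,\qquad B=\tau^{W\frown\Lambda}_{\ge\ell-\ov p(S)}\hB.
\end{equation}
Thus $\cD_X$ is induced by the usual cap product, between subcomplexes of $\tN^*_{\ov p}(X;\cE)$ and $\gC^{\infty,\ov p}_{n-*}(X;\cE\otimes\ori)$. Every choice of $\cE$, $\ov p$ and the subsystems $W$ arises in this way.
\item[(3)] If $\cF$ is Deligne's sheaf for $\cE$ and $\ov p$, these subcomplexes are the whole complexes.
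\end{enumerate}
\end{theorem}

Deligne's sheaf is obtained from $\cE$ by successive derived direct images, truncated along $S$ in degrees at most $\ov p(S)$. An $R$-orientation identifies $R\otimes\ori$ with $R$, and $\gamma$ with a $\ov0$-intersection cycle inducing the local orientations. So \eqref{eq:ST} is a particular case of (3).

The proof rests on three propositions. Given a pairing and a compact set $K$, define $\cD_K\colon\crH^k_A(K)\to\gH^B_{n-k}(X|K)$ by capping a cocycle on a neighborhood $U$ of $K$ with a representative of $\Gamma_K$ supported in $U$. These maps commute with restrictions.

\begin{proposition}\label{prop:dual}
A pairing is perfect if and only if $\cD_x$ is bijective for every point $x$. In that case $\cD_K$ is bijective for every compact $K$ and, if $X$ is paracompact, so is $\cD_X$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Points.} Let $\omega$ be a cocycle on a chart of level $d$ containing $x\in X^d$. On the complexes \eqref{eq:point}, or their unshifted versions if $d=n$, the cap product with $\omega$ preserves the filtration by $\dim\sigma$. Only the term $r=0$ of \eqref{eq:cap} survives in the graded complex. The second pages being concentrated in one column, we obtain
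\[
\cD_x[\omega]=\pm\,o_x\otimes\mu([\omega(x)]\otimes\lambda_x).
\]
With Proposition~\ref{prop:local}(b), this proves the first assertion.

\smallskip
$\bullet$ \emph{Compact sets.} Apply Lemma~\ref{lem:boot} to the sets $K$ for which $\cD_K$ is bijective in all degrees. Property (i) follows from Proposition~\ref{prop:local}(a), and (iii) from the passage to direct limits.

For (ii), let $U_i$ be an open neighborhood of $K_i$. The sets $U_1\setminus K_2$, $U_1\cap U_2$ and $U_2\setminus K_1$ cover $U_1\cup U_2$. Apply Proposition~\ref{prop:MV}(b) to this cover and to its trace on the complement of $K_1\cup K_2$. It shows that $\Gamma_{K_1\cup K_2}$ has a representative $\gamma_1+\gamma_{12}+\gamma_2$, with terms supported in these three sets. Then $\gamma_i+\gamma_{12}$ represents $\Gamma_{K_i}$ in $U_i$, and $\gamma_{12}$ represents $\Gamma_{K_1\cap K_2}$ in $U_1\cap U_2$.

Capping with these four representatives gives a strictly commutative map between two homotopy cartesian squares. The first is formed by $\tN^*_A$ of $U_1\cup U_2$, $U_1$, $U_2$ and $U_1\cap U_2$. The second is formed by the quotients \eqref{eq:lim} for the corresponding compact sets. We get a map of Mayer-Vietoris sequences. Take the direct limit over $(U_1,U_2)$ and apply the five lemma.

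\smallskip
$\bullet$ \emph{The whole space.} Both theories turn disjoint unions into products, so we may assume that $X$ is exhausted by compact sets $K_i\subset\operatorname{int}K_{i+1}$. Choose finite chains $\gamma_i$ representing $\gamma$ in the quotients \eqref{eq:lim}. Choose an increasing sequence of relatively compact open sets $U_i$ containing $K_i$ and the support of $\gamma_i$. The maps
\[
-\frown\gamma_i\colon\tN^*_A(U_i)\to\gC^B_{n-*}(X)/\gC^B_{n-*}(X\setminus K_i)
\]
form a map of towers. By Proposition~\ref{prop:MV}(c) and \eqref{eq:lim}, it induces $\cD_X$ on the homology of the homotopy limits. On homology, it is the composite of $\crH^*_A(U_i)\to\crH^*_A(K_i)$ with the isomorphism $\cD_{K_i}$. Each $U_i$ lies in some $K_j$, so the first map is an isomorphism of pro-modules. Milnor's exact sequence concludes the proof.
\end{proof}

\begin{proposition}\label{prop:trunc}
Suppose given a perfect pairing on the levels above $d<n$. Then the cap product with $\lambda_x$ is an isomorphism $H^k(\hA_x)\to H_{\ell-k}(\hB_x)$ for each $x\in X^d$. For any $\ov p$ and $W$, the cap product of the links restricts to a perfect pairing of the conditions \eqref{eq:refined} at level $d$.
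\end{proposition}

\begin{proof}
On $X^{\ge d}$, take the free conditions at level $d$, paired by the cap product of the links. In the notation of Proposition~\ref{prop:local}, the map $\cD_{K'}$ is bijective, by Proposition~\ref{prop:dual} applied to $X^{>d}$. By Proposition~\ref{prop:local}(c) and (a), so are $\cD_K$ and $\cD_x$. The formula for $\cD_x$ gives the first assertion.

By the projection formula, $W\frown\Lambda$ is a local subsystem. Let $a\in A$ have degree $k\le\ov p(S)$ and $t\in\one$ have degree $j\ge\ell$. Then $a\frown t$ has degree at least $\ell-\ov p(S)$. Equality forces $k=\ov p(S)$ and $j=\ell$, and then $a\frown t$ is a cycle with class in $W\frown\Lambda$. So the cap product restricts to a pairing, which is perfect by the first assertion.
\end{proof}

Let $\cC$ be the category of singular simplices of $X^d$ and face inclusions. Cochain systems on $X^d$ are covariant functors on $\cC$. Call such a system \emph{projective} if it is a bounded above complex of direct sums of functors $R[\cC(\rho,-)]$.

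\begin{proposition}\label{prop:partner}
Suppose given a pairing on the levels above $d\le n$. Let $A_\sigma$ be a projective, locally constant system on $X^d$, with a map of systems $A_\sigma\to\hA_\sigma$. It extends to a cochain condition at level $d$, which has a pairing with a chain condition, perfect at the points of $X^d$.
\end{proposition}

\begin{proof}
Set $A(Y,\sigma)=A_{f\sigma}$, where $f\colon Y\to E(X)$ is the structure map. For $\tau\in\cC$, let
\[
B^0_\tau=\Bigl(\bigoplus_{\tau\to\sigma}A_\sigma\otimes\one_\sigma\Bigr)\Big/\bigl(ua\otimes t\sim a\otimes ut\bigr)
\]
be the tensor product of $A$ and $\one$ over the category $\tau/\cC$. Here $u$ runs over the morphisms of $\tau/\cC$, acting by face maps. Precomposition makes $B^0$ a chain system. The summand of the identity gives $\mu^0\colon A_\tau\otimes\one_\tau\to B^0_\tau$, and the relations are exactly the projection formula. The cap products of the links, followed by $\hB_\sigma\to\hB_\tau$, define a map $B^0\to\hB$ through which $\mu^0$ lifts the cap product.

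We claim that $\mu^0$ is a quasi-isomorphism. A pair of face inclusions $\tau\to\sigma\leftarrow\rho$ factors uniquely through the face of $\sigma$ spanned by their images. Hence the restriction of $R[\cC(\rho,-)]$ to $\tau/\cC$ is a direct sum of representable functors, and the restriction of $A$ is a bounded above complex of projectives. So is the constant functor with value $A_\tau$, because $\tau/\cC$ has an initial object. The natural map from this constant functor to $A$ is a quasi-isomorphism, hence a homotopy equivalence. Tensoring it with $\one$ over $\tau/\cC$ gives $\mu^0$, which proves the claim.

Each $\one_\tau$ is a bounded below complex of free abelian groups, with homology $\Z$ in degree $\ell$. It is therefore homotopy equivalent to $\Z$ placed in that degree. By the claim and the projection formula, $B^0$ is locally constant and $\mu^0$ is perfect.

Let $B^1$ be the direct sum of $B^0$ and of the shifted cone of the identity of $\hB$. Then $B^0\to B^1$ is a quasi-isomorphism, and $B^1\to\hB$ is onto. Put
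\[
B(Y,\sigma)=B^1_{f\sigma}\times_{\hB_{f\sigma}}\hB(Y,\sigma),\qquad
\mu(a\otimes t)=\bigl(\mu^0(a\otimes f_*t),\ \bar a\frown t\bigr),
\]
where $\bar a$ is the image of $a$ in $\hA(Y,\sigma)$. The projection $B(Y,\sigma)\to B^1_{f\sigma}$ is the pullback of a quasi-isomorphism along a surjection, so it is a quasi-isomorphism. Equation \eqref{eq:supp} holds by construction. Thus $B$ is a condition and $\mu$ is the required pairing.
\end{proof}

We identify a complex of sheaves $\mathcal G$ with the presheaf of complexes $U\mapsto R\Gamma(U;\mathcal G)$, up to objectwise quasi-isomorphism. Such presheaves, the \emph{hypersheaves}, are stable under direct images and homotopy fiber products. We use the monodromy equivalence in the following form.

\smallskip
(M) \emph{Let $M$ be a topological manifold. For a locally constant cochain system $A$ on $\Sing M$, the presheaf $\Phi(A)\colon V\mapsto C^*(\Sing V;A)$ is a locally constant hypersheaf, with stalk $A_x$ at $x$. The functor $\Phi$ is fully faithful on the locally constant objects of the derived category of cochain systems. Its image contains every bounded complex with locally constant cohomology sheaves.}
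\smallskip

This is \cite[\S3.2]{HPT}; see also \cite[Theorem A.4.19]{HA}. Indeed, these systems model the functors from $\Sing M$ to the derived $\infty$-category of $R$ \cite[Proposition 1.3.4.25]{HA}, and $C^*$ computes their homotopy limits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct by descending induction a perfect pair such that $\mathbf N_A\colon U\mapsto\tN^*_A(U)$ is a hypersheaf isomorphic to $\cF$. Proposition~\ref{prop:dual} then gives the duality.

\smallskip
$\bullet$ \emph{Part} (1). At level $n$, use (M) and a projective resolution to write $\cF|_{X^n}\cong\Phi(A)$, and apply Proposition~\ref{prop:partner}.

Suppose the construction done on $X^{>d}$. Let $i$ and $j$ be the inclusions of $X^d$ and $X^{>d}$ in $X^{\ge d}$. The presheaf $U\mapsto\tN^*_A(U^{>d})$ is $Rj_*j^*\cF$. By \eqref{eq:chart}, its map to $i_*\Phi(\hA)$ induces an isomorphism $i^*Rj_*j^*\cF\cong\Phi(\hA)$. By \eqref{eq:cone}, for any condition at level $d$,
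\begin{equation}\label{eq:glue}
\mathbf N_A\simeq\holim\bigl(i_*\Phi(A)\to i_*i^*Rj_*j^*\cF\leftarrow Rj_*j^*\cF\bigr).
\end{equation}
The complex $\cF$ is the same homotopy fiber product, with $i^*\cF$ in place of $\Phi(A)$. By (M), the map $i^*\cF\to\Phi(\hA)$ comes from a morphism $A^0\to\hA$ in the derived category of systems. As $i^*\cF$ is bounded, we can take $A^0$ projective, and the morphism is then a map of systems. Take $A=A^0$ and apply Proposition~\ref{prop:partner}.

\smallskip
$\bullet$ \emph{Part} (2). At level $n$, the pairing of $\cE$ with $\cE\otimes\ori$ is the identity. At level $d<n$, construct $A^0\to\hA$ as above and put $p=\ov p(S)$. The fiber of $i^*\cF\to i^*Rj_*j^*\cF$ is $i^!\cF$. So \eqref{eq:gap} says that $H^k(A^0)$ vanishes for $k>p$, and that $H^k(A^0)\to H^k(\hA)$ is bijective for $k<p$ and injective for $k=p$. Hence
\[
A^0\longleftarrow\tau_{\le p}A^0\longrightarrow\tau^W_{\le p}\hA
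\]
are quasi-isomorphisms over $\hA$. We may therefore take $A=\tau^W_{\le p}\hA$ in \eqref{eq:glue}. Proposition~\ref{prop:trunc} gives the pairing, and Proposition~\ref{prop:classical} the inclusions of complexes.

Conversely, take any conditions \eqref{eq:refined}. By \eqref{eq:glue}, $\mathbf N_A$ is constructible, $i^*\mathbf N_A=\Phi(A)$, and $i^!\mathbf N_A$ is the fiber of $\Phi(A)\to\Phi(\hA)$. This gives \eqref{eq:gap}. The cohomology lies in degrees between $0$ and $n$, since $H^k(A_x)\cong H_{\ell-k}(B_x)$ and both complexes are non-negatively graded.

\smallskip
$\bullet$ \emph{Part} (3). For Deligne's sheaf, $W$ is all of $H^{\ov p(S)}(\hA)$. By Proposition~\ref{prop:trunc}, $W\frown\Lambda$ is all of $H_{\ell-\ov p(S)}(\hB)$. Apply Proposition~\ref{prop:classical}.
\end{proof}

\begin{remark}
Paracompactness is necessary for the existence of $\gamma$. The supports of the simplices of a fundamental cycle form a locally finite family of compact sets. Their union is closed and contains $X^n$, so it is $X$. A Hausdorff space with such a cover is paracompact.

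The conditions in part (2) are determined by $\cF$ and $\ov p$. For a general $\cF$, those in part (1) depend on choices of resolutions, and we do not claim that they give subcomplexes of the singular ones.
\end{remark}

\subsection{Consequences}
In this subsection $X$ is paracompact. Let $R$ be a principal ideal domain. A torsion-sensitive perversity \cite{Fri19} assigns to each singular stratum an integer $p_1(S)$ and a set $p_2(S)$ of primes. Its sheaf $\cF$ is obtained from a local system $\cE$ by successive derived direct images. Along $S$, one keeps the cohomology in degrees at most $p_1(S)$ and the $p_2(S)$-torsion in degree $p_1(S)+1$.

\begin{corollary}\label{cor:ts}
The module $\mathbb H^k(X;\cF)$ is the homology, in degree $n-k$, of the following complex of locally finite singular chains with coefficients in $\cE\otimes\ori$. The non-zero slices along $S$ lie in the link complex $\hB$ and have degree at least $\codim S-2-p_1(S)$. In that degree, they are cycles with a $p_2(S)$-torsion class.
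\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) with $\ov p=p_1+1$. The isomorphism of Proposition~\ref{prop:trunc} preserves the $p_2(S)$-torsion.
\end{proof}

The next statement concerns the cohomology of \cite{FM,Fri20}. It has no hypothesis on the torsion of the links.

\begin{corollary}\label{cor:dual}
Let $R$ be a Dedekind domain or a field, and $\ov q$ a perversity. In \eqref{eq:refined}, take $\cE=R$, $\ov p=\ell-\ov q$, and for $W$ the torsion submodule. There are isomorphisms
\[
H^k\bigl(\Hom_R(\gC^{\ov q}_*(X;R),R)\bigr)\xleftarrow[\cong]{\ \chi\ }\crH^k_A(X)\xrightarrow[\cong]{\ \cD_X\ }\gH^{\infty,B}_{n-k}(X),
\]
where $\chi$ is the evaluation on the prisms. The non-zero slices of a $B$-chain along $S$ have degree at least $\ov q(S)$, and in that degree they are torsion cycles.
\end{corollary}

\begin{proof}
The assertions on $\cD_X$ and $B$ follow from Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:trunc}. We construct a natural quasi-isomorphism $\chi\colon\tN^*_A(Y)\to\Hom_R(\gC^{\ov q}_*(Y;R),R)$ by descending induction. At level $n$ it is the identity.

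At level $d<n$, put $Q=\gC^{\ov q}_*(\Lk(Y,\sigma);R)$, $m=\ell-\ov q(S)$ and $T=\tau_{\ge m}Q$. By induction, $\chi\colon\hA\to\Hom_R(Q,R)$ is a quasi-isomorphism. The modules of $Q$ and $Q/T$ embed in free modules, so they are projective. We get an exact sequence
\[
0\to\Hom_R(Q/T,R)\to\Hom_R(Q,R)\to\Hom_R(T,R)\to0.
\]
Its first term is the truncation of the second in degree $m$, for the submodule $\Ext_R^1(H_{m-1}(Q),R)$ of the classes that vanish on cycles.

By Lemma~\ref{lem:links}, $H_*(Q)$ is the intersection homology of an open set $\R^{d+1}\times L$, which is equivalent to a relatively compact open subset of itself. In a CS set, the intersection homology of a relatively compact open subset has finitely generated image in each degree (\cite[\S6.3]{Fri20} and \cite[Theorem B]{CST3}). So $H_{m-1}(Q)$ is finitely generated, and the above submodule is the torsion submodule.

Consequently, $\chi$ sends $A$ quasi-isomorphically to the first term, and induces a quasi-isomorphism $\hA/A\to\Hom_R(T,R)$. Define a map of systems on $\tc Y^d$ by $\chi$ on $\tv$, by $\hA\to\Hom_R(T,R)$ on $\tc\sigma$, and by zero on $\sigma$. This gives $\chi$ on $Y$. It is a quasi-isomorphism by \eqref{eq:cone} and the five lemma.
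\end{proof}

\begin{example}
Let $X$ be the suspension of $M=\R P^3\#(S^1\times S^2)$, with $R=\Z$ and $\ov q=1$ at both poles. The groups $H_0(M),\dots,H_3(M)$ are $\Z$, $\Z\oplus\Z/2$, $\Z$, $\Z$. For the condition $\tau^V_{\ge m}$, the cone on $M$ has the homology of $M$ below degree $m$, then $H_m(M)/V$, and zero above. The Mayer-Vietoris sequence gives
\[
\begin{array}{c|ccccc}
k&0&1&2&3&4\\ \hline
\gH^{\ov q}_k(X)&\Z&\Z\oplus\Z/2&0&\Z&\Z\\
H^k(\Hom(\gC^{\ov q}_*(X),\Z))&\Z&\Z&\Z/2&\Z&\Z\\
\gH^{\infty,B}_{4-k}(X)&\Z&\Z&\Z/2&\Z&\Z
\end{array}
\]
No perversity can replace $B$, even with different values at the poles. Indeed, when $\gH^{\ov p}_0(X)\ne0$, the group $\gH^{\ov p}_1(X)$ is either $0$ or $\Z\oplus\Z/2$.
\end{example}

\begin{remark}
The sheaves attached to mezzoperversities in \cite{ABLMP}, among them the self-dual sheaves of \cite{Ban}, satisfy \eqref{eq:gap} for the upper middle perversity. Their hypercohomology is therefore computed by singular chains whose slices of middle degree have their class in the Poincar\'e dual of the mezzoperversity.

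The constant sheaf satisfies \eqref{eq:gap} with $\ov p=\ov0$, because $X^n$ is dense. So the ordinary cohomology $H^k(X;R)$ is the homology of the locally finite chains of codimension $k$ whose slices have degree at least $\ell$ and, in that degree, are multiples of the fundamental class of the link. This is an analogue, for CS sets, of Goresky's geometric cochains on Whitney stratified spaces \cite{Gor}.
\end{remark}

\end{document}
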